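\documentclass[a4paper]{article}
\usepackage{amsthm,amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Ex}{\mathbb E}
\renewcommand{\Pr}{\mathbb P}
\newcommand{\con}{\leftrightarrow}
\newcommand{\ptt}{p_{2\to2}}

\title{Analyticity of the connection probabilities $\tau$\\ below the $L^2$ threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that for Bernoulli bond percolation on any locally finite graph, all connection probabilities are analytic in the parameter below the $L^2$ threshold $\ptt$. On every non-amenable quasi-transitive graph, this range contains $p_c$ and an interval of the non-uniqueness phase. The range cannot be enlarged in general.
\end{abstract}

\section{Introduction}

A phase transition is traditionally located by finding a parameter at which some observable fails to be analytic. For Bernoulli percolation on $\Z^d$, Kesten \cite{Kes} showed that the basic observables are analytic below $p_c$. Georgakopoulos \& Panagiotis \cite{GP,PG} proved analyticity above $p_c$ for the percolation density $\theta$ and the connection probabilities $\tau_p(x,y):=\Pr_p(x\con y)$, and Martineau \& Panagiotis \cite{MP} extended this to transitive graphs of polynomial growth. On non-amenable transitive graphs, Hermon \& Hutchcroft \cite{HH} proved that $\theta$ and the truncated function $\tau^f_p(x,y):=\Pr_p(x\con y\nleftrightarrow\infty)$ are analytic throughout the supercritical phase.

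These results leave a gap concerning $\tau$ itself. Above the uniqueness threshold $p_u$, two vertices with infinite clusters are automatically connected, so $\tau$ can be expressed in terms of finite clusters. Between $p_c$ and $p_u$ there are infinitely many infinite clusters, and this reduction fails. The difficulty is real: Hermon \& Hutchcroft \cite[\S 5.1]{HH} pointed out that $\tau$, unlike $\theta$ and $\tau^f$, can be discontinuous in the supercritical phase. The known methods also fail at $p_c$, where the size of a finite cluster has no exponential tail. Apart from graphs such as trees, on which $\tau$ is a polynomial, we know of no earlier result giving analyticity of $\tau$ at $p_c$ or in the non-uniqueness phase.

In this paper we prove that $\tau$ is analytic on $(0,\ptt)$ for every locally finite graph (Theorem~\ref{main}). Here $\ptt$ is the threshold, introduced by Hutchcroft \cite{Hyp}, up to which the matrix $(\tau_p(x,y))_{x,y}$ is a bounded operator on $\ell^2$. In this range the usual differential inequality gives Lipschitz continuity, see \cite{Hyp}. Hutchcroft proved that $p_c<\ptt$ for non-amenable quasi-transitive graphs that are hyperbolic or nonunimodular \cite{Hyp,Nonuni}, and the recent preprint \cite{OAI} proves it for all non-amenable quasi-transitive graphs. On all these graphs, then, \emph{no connection probability has a singularity at $p_c$}, and all of them remain analytic on an interval of the non-uniqueness phase.

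\medskip
As in \cite{PG}, we use inclusion-exclusion to obtain a series of polynomials, and control it in the complex plane through a random set of edges whose size has an exponential tail. In our setting this set is the \emph{backbone} between $x$ and $y$, that is, the union of all open paths joining them. The $k$th Taylor coefficient of $\tau_p(x,y)$ only involves $k$-sets of edges that lie in the backbone once they are opened (Section~\ref{expand}).

The main step is to prove that the size of the backbone has an exponential tail for every $p<\ptt$, even though the cluster containing it may be infinite (Theorem~\ref{tail}). Hutchcroft \cite{L2} proved such a bound for the length of the \emph{shortest} open path from $x$ to $y$. To bound the union of all the paths, we estimate its moments, as Aizenman \& Newman \cite{AN} did for subcritical clusters. Given $k$ edges of the backbone, we cover them one at a time, each time attaching an open path, called an \emph{ear}, by both its ends to the subgraph $H$ built so far. A diagrammatic expansion would sum separately over the two places where the ear lands. This costs about $j^2$ at the $j$th step and $(k!)^2$ in total, which is too much. Instead we choose each ear canonically, so that the Harris inequality lets us treat $H$ as a fixed graph. The sum over both landing points is then a quadratic form in the indicator of $V(H)$, and boundedness on $\ell^2$ makes it \emph{linear} in $|V(H)|$. This leads to the required bound $C^kk!$.

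\medskip
We give two further applications in Section~\ref{cons}. Tim\'ar \cite{Tim} proved that on unimodular quasi-transitive graphs two infinite clusters touch along finitely many edges, answering a question of H\"aggstr\"om, Peres \& Schonmann \cite{HPS} in that case. We show that below $\ptt$ the number of such edges has an exponential tail, on any graph. We also show that on unimodular non-amenable transitive graphs, the subcritical free energy continues analytically past $p_c$.

In Section~\ref{pu} we locate all singularities of $\tau$ in $(0,1)$ for two classical families: products of a regular tree with $\Z^d$, and regular tessellations of the hyperbolic plane. In both cases $p_u$ is the only one. The first family shows that $\ptt$ cannot be improved in Theorem~\ref{main}.

\section{Preliminaries}

\subsection{Graph theory}

Throughout, $G=(V,E)$ is an infinite, connected, locally finite simple graph, with graph distance $d$. Paths are finite and self-avoiding, and $|\gamma|$ is the number of edges of the path $\gamma$. We fix an enumeration of all paths of $G$, so that every non-empty family of paths has a \emph{first} member.

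Let $H$ be a finite non-empty subgraph of $G$, possibly with isolated vertices. We put
\[ n(H):=\max\{|V(H)|,|E(H)|\}. \]
An \emph{ear} of $H$ is a path with at least one edge that has both its endvertices in $H$, no other vertex in $H$, and no edge in $H$. If $\gamma$ is an ear of $H$, then $n(H\cup\gamma)\le n(H)+|\gamma|$. We will use the following observation.
\begin{equation}\label{subear}
\parbox{0.85\textwidth}{If a path $P$ has both endvertices in $H$ and $e\in E(P)\setminus E(H)$, then $e$ lies on a subpath of $P$ which is an ear of $H$.}
\end{equation}
Indeed, the shortest subpath of $P$ that contains $e$ and has both endvertices in $H$ is an ear.

\subsection{Percolation}

We write $\Pr_p$ and $\Ex_p$ for Bernoulli bond percolation on $G$ with parameter $p$, and we identify a configuration $\omega$ with its set of open edges. The cluster of $x$ is $C_x$, and $x\con y$ means $C_x=C_y$. As usual, $p_c$ is the infimum of the parameters at which there is almost surely an infinite cluster, and $p_u$ is the infimum of those at which there is almost surely exactly one. For the Harris and BK inequalities see \cite{Gri}, and for amenability, unimodularity and the mass transport principle see \cite{LP}.

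Given a finite set $X\subset V$, a \emph{connection event} of $X$ is an event determined by which pairs of vertices of $X$ lie in a common cluster. Examples are $\{x\con y\}$ and the event that all of $X$ lies in one cluster.

\subsection{The $L^2$ threshold}

We write $\|A\|$ for the norm of a matrix $A$, indexed by $V\times V$, as an operator on $\ell^2(V)$. If $|A(x,y)|\le A'(x,y)$ for all $x,y$, then $\|A\|\le\|A'\|$. For a non-negative matrix $A$ and a finite $U\subset V$ we have
\begin{equation}\label{quad}
\sum_{u,v\in U}A(u,v)\le\|A\|\,|U|.
\end{equation}
Let $T_p$ be the matrix with entries $\tau_p(x,y)$, and let
\[ \ptt:=\sup\{p\in[0,1] : \|T_p\|<\infty\}. \]
By monotonicity, $1\le\|T_p\|<\infty$ for every $p<\ptt$. The following result is used only to identify the range covered by our theorems.

\begin{theorem}[\cite{OAI}; see \cite{Hyp,Nonuni} for earlier cases]\label{gap}
If $G$ is non-amenable and quasi-transitive, then $p_c<\ptt\le p_u$.
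\end{theorem}

\section{Analyticity of $\tau$}\label{sec tau}

This section is devoted to the following theorem and its consequences.

\begin{theorem}\label{main}
For Bernoulli bond percolation on any infinite, connected, locally finite graph, the probability of every connection event is analytic on $(0,\ptt)$. Moreover, $p\mapsto T_p$ is analytic on $(0,\ptt)$ as a function with values in the bounded operators on $\ell^2(V)$.

In particular, if the graph is non-amenable and quasi-transitive, then all these functions are analytic at $p_c$ and on the non-empty interval $(p_c,\ptt)\subset(p_c,p_u)$.
\end{theorem}

For the rest of the section we fix $p\in(0,\ptt)$, and we drop it from the notation $\Pr_p$, $\Ex_p$ and $T_p$. We put
\[ M:=\|T\|,\qquad a:=2M,\qquad t:=\frac1{60M^4},\qquad W:=\sum_{k\ge0}a^{-k}\,T^{k+1}. \]
Thus $\|W\|\le 2M$, and in particular every entry of $W$ is at most $2M$.

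\subsection{Long open paths}

We first show that long open paths are unlikely, in the sense of the operator norm. This is a variant of \cite[Proposition 3.2]{L2} in which the longest path replaces the shortest. For $u,v\in V$ and $e\in E$, let
\begin{align*}
Z(u,v)&:=\sup\{\exp((|\gamma|+1)/a) : \gamma\text{ is an open $u$--$v$ path}\},\\
Z(u,e,v)&:=\sup\{\exp(|\gamma|/a) : \gamma\text{ is an open $u$--$v$ path containing }e\},
\end{align*}
where the supremum of the empty set is $0$.

\begin{lemma}\label{long}
For all $u,v\in V$ we have
\[ \Ex Z(u,v)\le W(u,v)\qquad\text{and}\qquad\sum_{e\in E}\Ex Z(u,e,v)\le (WTW)(u,v). \]
\end{lemma}

\begin{proof}
Let $N_k$ be the number of sequences $(w_1,\dots,w_k)\in V^k$ such that the consecutive terms of $u,w_1,\dots,w_k,v$ can be joined by pairwise edge-disjoint open paths, trivial paths being allowed. The BK inequality gives $\Ex N_k\le T^{k+1}(u,v)$.

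Suppose that there is an open $u$--$v$ path with $\ell$ edges. Choosing the $w_i$ in order along it, with repetitions allowed, shows that $N_k\ge\binom{\ell+k}{k}$. Since
\begin{equation}\label{binom}
\sum_{k\ge0}a^{-k}\binom{\ell+k}{k}=(1-1/a)^{-(\ell+1)}\ge\exp((\ell+1)/a),
\end{equation}
we obtain $Z(u,v)\le\sum_ka^{-k}N_k$. Taking expectations proves the first bound.

For the second, fix an oriented edge $(w,w')$. Let $N_{j,k}$ count the pairs of sequences $u,w_1,\dots,w_j,w$ and $w',w'_1,\dots,w'_k,v$ for which $ww'$ is open and the consecutive terms of both sequences can be joined by open paths that are pairwise edge-disjoint and avoid the edge $ww'$. By the BK inequality, and since $p\le T(w,w')$,
\[ \Ex N_{j,k}\le T^{j+1}(u,w)\,T(w,w')\,T^{k+1}(w',v). \]
If an open $u$--$v$ path $\gamma$ traverses $ww'$ from $w$ to $w'$, then applying \eqref{binom} to its parts before and after this edge gives $\exp(|\gamma|/a)\le\sum_{j,k}a^{-j-k}N_{j,k}$. The expectation of the right-hand side is at most $W(u,w)T(w,w')W(w',v)$. Summing over all oriented edges completes the proof.
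\end{proof}

\subsection{Ears and backbones}

The \emph{backbone} $B_H=B_H(\omega)$ of a finite non-empty subgraph $H$ is the set consisting of the edges of $H$ and all edges that lie on an open ear of $H$. It is increasing in $\omega$, and it does not depend on the states of the edges of $H$. By \eqref{subear},
\begin{equation}\label{mono}
H\subset H'\quad\text{implies}\quad B_H\subset B_{H'}.
\end{equation}
We regard a finite set $X\subset V$ as a subgraph without edges. By \eqref{subear} again, $B_X$ is the set of edges that lie on an open path joining two distinct vertices of $X$. We abbreviate $B_{\{x,y\}}$ to $B_{xy}$.

For $e\notin E(H)$, let $\gamma_e$ be the first open ear of $H$ containing $e$. It is defined exactly when $e\in B_H$. Lemma~\ref{long} and \eqref{quad} give
\begin{equation}\label{ears}
\sum_{e\notin E(H)}\Ex\bigl[\exp(|\gamma_e|/a);\,e\in B_H\bigr]\le\sum_{u,v\in V(H)}(WTW)(u,v)\le 4M^3\,n(H).
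\end{equation}
What matters here is that the bound is linear in $n(H)$, although we sum over pairs of vertices.

The next lemma is the standard observation that revealing the first open path of a family gives only negative information about the remaining edges.

\begin{lemma}\label{first}
Let $\mathcal P$ be a family of paths, and let $\gamma^*$ be its first open member, if there is one. Let $\gamma\in\mathcal P$, let $H'$ be a finite subgraph containing $\gamma$, and let $\Phi:[0,\infty]\to[0,\infty]$ be non-decreasing. Then
\[ \Ex\bigl[\Phi(|B_{H'}|);\,\gamma^*=\gamma\bigr]\le\Pr(\gamma^*=\gamma)\,\Ex\,\Phi(|B_{H'}|). \]
\end{lemma}

\begin{proof}
Let $D$ be the event that no member of $\mathcal P$ preceding $\gamma$ is open in $\omega\cup E(\gamma)$. Then $\{\gamma^*=\gamma\}=\{\gamma\text{ is open}\}\cap D$. Neither $D$ nor $B_{H'}$ depends on the states of the edges of $\gamma$. Hence the left-hand side equals $p^{|\gamma|}\,\Ex[\Phi(|B_{H'}|);D]$, and $\Pr(\gamma^*=\gamma)=p^{|\gamma|}\Pr(D)$.

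As $D$ is decreasing and $\Phi(|B_{H'}|)$ is increasing, the claim follows from the Harris inequality, applied to $\min\{\Phi,L\}$ with $L\to\infty$.
\end{proof}

\subsection{Exponential tail of the backbone}

\begin{theorem}\label{tail}
For every finite non-empty subgraph $H$ and all $x,y\in V$,
\begin{align}
\Ex\exp(t|B_H|)&\le2\exp(n(H)/a),\label{tail1}\\
\Ex\bigl[\exp(t|B_{xy}|);\,x\con y\bigr]&\le2W(x,y)\le 4M.\label{tail2}
\end{align}
\end{theorem}

If $xy$ is an open edge, then $B_{xy}$ is the edge set of the block (maximal $2$-connected subgraph, or bridge) of $\omega$ containing it. Hence the size of that block has an exponential tail for all $p<\ptt$. We will deduce Theorem~\ref{tail} from the following moment bound.

\begin{lemma}\label{moments}
Let $K:=5M^3$. For every finite non-empty subgraph $H$ and every integer $k\ge0$,
\[ \Ex|B_H|^k\le K^k\,(n(H)+ak)^k. \]
\end{lemma}

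\begin{proof}
We use induction on $k$, for all $H$ simultaneously. The case $k=0$ is trivial, with the convention that zeroth powers equal $1$. Let $k\ge1$, and write $n:=n(H)$ and $m:=n+a(k-1)$.

We have $|B_H|^k=\sum_{e\in B_H}|B_H|^{k-1}$, whether or not $B_H$ is finite. If $e\in B_H\setminus E(H)$, then $B_H\subset B_{H\cup\gamma_e}$ by \eqref{mono}. We apply Lemma~\ref{first} to the family of ears of $H$ containing $e$, with $H'=H\cup\gamma$, and obtain
\[ \Ex|B_H|^k\le n\,\Ex|B_H|^{k-1}+\sum_{e\notin E(H)}\sum_\gamma\Pr(\gamma_e=\gamma)\,\Ex|B_{H\cup\gamma}|^{k-1}. \]
The induction hypothesis gives $\Ex|B_H|^{k-1}\le(Km)^{k-1}$. Since $m\ge a(k-1)$, it also gives
\[ \Ex|B_{H\cup\gamma}|^{k-1}\le(Km)^{k-1}\Bigl(1+\frac{|\gamma|}{m}\Bigr)^{k-1}\le(Km)^{k-1}\exp(|\gamma|/a). \]
Combining these bounds with \eqref{ears}, we find
\[ \Ex|B_H|^k\le(Km)^{k-1}(n+4M^3n)\le K^km^{k-1}n\le K^k(n+ak)^k.\qedhere \]
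\end{proof}

\begin{proof}[Proof of Theorem~\ref{tail}]
Write $n:=n(H)$. The inequality $s^k/k!\le\exp(s)$, with $s=n/a+k$, gives $(n+ak)^k/k!\le(3a)^k\exp(n/a)$. Since $3atK=1/2$, Lemma~\ref{moments} yields
\[ \Ex\exp(t|B_H|)\le\sum_{k\ge0}\frac{(tK)^k(n+ak)^k}{k!}\le\exp(n/a)\sum_{k\ge0}2^{-k}, \]
which is \eqref{tail1}.

On the event $\{x\con y\}$, let $\gamma^*$ be the first open $x$--$y$ path. Then $B_{xy}\subset B_{\gamma^*}$ by \eqref{mono}, and $n(\gamma^*)=|\gamma^*|+1$. Lemma~\ref{first} and \eqref{tail1} bound the left-hand side of \eqref{tail2} by
\[ \sum_\gamma\Pr(\gamma^*=\gamma)\cdot2\exp((|\gamma|+1)/a)\le2\,\Ex Z(x,y). \]
This is at most $2W(x,y)$ by Lemma~\ref{long}.
\end{proof}

\subsection{Expanding $\tau$ as a power series}\label{expand}

Let $X\subset V$ be finite and non-empty, and let $f$ be the indicator of a connection event of $X$. For a finite set $S\subset E$, consider the inclusion-exclusion sum
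\[ \Delta_Sf(\omega):=\sum_{R\subset S}(-1)^{|S\setminus R|}f\bigl((\omega\setminus S)\cup R\bigr). \]
For a finite set $\Lambda\subset E$, let $f_\Lambda(\omega):=f(\omega\cap\Lambda)$. Suppose that the edges of $\Lambda$ are given individual parameters. The expectation of $f_\Lambda$ is then affine in each of them, and its mixed derivative with respect to the parameters of the edges in $S$ is the expectation of $\Delta_Sf_\Lambda$. This is the higher-order form of Russo's formula. Taylor's formula therefore reads
\begin{equation}\label{taylor}
\Ex_zf_\Lambda=\sum_{S\subset\Lambda}(z-p)^{|S|}\,\Ex\,\Delta_Sf_\Lambda\qquad\text{for }z\in[0,1].
\end{equation}

The event $\{S\subset B_X(\omega\cup S)\}$ does not depend on the states of the edges in $S$, and $B_X$ contains only open edges. Hence
\begin{equation}\label{open}
\Pr\bigl(S\subset B_X(\omega\cup S)\bigr)=p^{-|S|}\,\Pr(S\subset B_X).
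\end{equation}

\begin{lemma}\label{coeff}
For all finite sets $S\subset\Lambda\subset E$ we have $|\Ex\,\Delta_Sf_\Lambda|\le(2/p)^{|S|}\,\Pr(S\subset B_X)$.
\end{lemma}

\begin{proof}
Suppose that some $e\in S$ does not belong to $B_X(\omega\cup S)$. Then in no configuration contained in $\omega\cup S$ does $e$ lie on an open path joining two vertices of $X$. Deleting $e$ from such a configuration therefore leaves $f_\Lambda$ unchanged. So the terms of $\Delta_Sf_\Lambda(\omega)$ indexed by $R$ and $R\cup\{e\}$ cancel for every $R\subset S\setminus\{e\}$, and $\Delta_Sf_\Lambda(\omega)=0$.

As $|\Delta_Sf_\Lambda|\le2^{|S|}$ always, the claim follows from \eqref{open}.
\end{proof}

We can now prove the main theorem.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $r:=pt/2$. Summing over all finite $S\subset E$ and using \eqref{tail1}, we have
\begin{equation}\label{dom}
\sum_Sr^{|S|}(2/p)^{|S|}\,\Pr(S\subset B_X)=\Ex(1+t)^{|B_X|}\le\Ex\exp(t|B_X|)<\infty.
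\end{equation}
Let $\Lambda$ increase to $E$. Connections are made by finite paths, so $f_\Lambda\to f$ pointwise. Thus $\Ex_zf_\Lambda\to\Ex_zf$ for every $z\in[0,1]$, and $\Ex\,\Delta_Sf_\Lambda\to\Ex\,\Delta_Sf$ for every $S$. By Lemma~\ref{coeff} and \eqref{dom}, dominated convergence applies to \eqref{taylor}. For every $z\in[0,1]$ with $|z-p|\le r$ we obtain
\[ \Ex_zf=\sum_{k\ge0}c_k(z-p)^k,\qquad\text{where }c_k:=\sum_{|S|=k}\Ex\,\Delta_Sf. \]
The series converges absolutely for all complex $z$ with $|z-p|\le r$. Hence $z\mapsto\Ex_zf$ is analytic at $p$.

Now let $f$ be the indicator of $\{x\con y\}$, and write $c_k(x,y)$ for the coefficients. We have $c_0(x,y)=\Pr(x\con y)$, and if $B_{xy}$ is non-empty then $x\con y$. Therefore, by \eqref{tail2},
\[ \sum_{k\ge0}|c_k(x,y)|\,r^k\le\Ex\bigl[(1+t)^{|B_{xy}|};\,x\con y\bigr]\le2W(x,y). \]
So the matrix $(c_k(x,y))_{x,y}$ has norm at most $4Mr^{-k}$, and the series for $T_z$ converges in operator norm when $|z-p|<r$.

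Since $p\in(0,\ptt)$ was arbitrary, this proves the first two assertions. The last one follows from Theorem~\ref{gap}.
\end{proof}

\subsection{Touching edges and the free energy}\label{cons}

If $C_x\ne C_y$, we say that an edge is \emph{touching} if it has one endvertex in each of these two clusters. Let $\phi(x,y)$ be the number of touching edges, and set $\phi(x,y):=0$ if $C_x=C_y$. For a finite cluster touching the infinite cluster of $\Z^d$, an exponential tail was proved by Pete \cite{Pete}. In the following bound both clusters may be infinite.

\begin{corollary}\label{touch}
For every $p\in(0,\ptt)$, all $x,y\in V$ and every $n\ge1$,
\[ \Pr_p(\phi(x,y)\ge n)\le5M(1+pt)^{-n}. \]
\end{corollary}

\begin{proof}
If all edges of a finite non-empty set $S$ are touching, then each of them lies on an $x$--$y$ path that is open in $\omega\cup S$. By \eqref{open}, this has probability at most $p^{-|S|}\Pr(S\subset B_{xy})$. Summing over $S$ and using \eqref{tail2} gives
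\[ \Ex(1+pt)^{\phi(x,y)}\le1+\sum_{S\ne\emptyset}t^{|S|}\,\Pr(S\subset B_{xy})\le1+4M. \]
Now apply Markov's inequality.
\end{proof}

The \emph{free energy} of a transitive graph is $\kappa(p):=\Ex_p|C_o|^{-1}$, where $o$ is any vertex.

\begin{corollary}\label{free}
Let $G$ be a unimodular non-amenable transitive graph. Then the restriction of $\kappa$ to $(0,p_c)$ extends analytically to the strictly larger interval $(0,\ptt)$.
\end{corollary}

\begin{proof}
We use the well-known expression for $\kappa$ in terms of minimal spanning trees. Give the edges independent uniform labels in $[0,1]$, and call an edge open if its label is at most $p<p_c$. Let $F$ be the union of the minimal spanning trees of the clusters, all of which are finite. The tree spanning $C_o$ has $|C_o|-1$ edges, so the mass transport principle gives $\Ex\deg_F(o)=2(1-\kappa(p))$.

An edge $ox$ with label $s\le p$ belongs to $F$ exactly when no $o$--$x$ path has all its labels smaller than $s$. Given $s$, this has probability $(1-\tau_s(o,x))/(1-s)$. Hence
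\[ \kappa(p)=1-\int_0^p\sum_{x\sim o}\frac{1-\tau_s(o,x)}{2(1-s)}\,ds\qquad\text{for }p<p_c. \]
By Theorem~\ref{main} the right-hand side is analytic on $(0,\ptt)$, and $\ptt>p_c$ by Theorem~\ref{gap}.
\end{proof}

Corollary~\ref{free} does not assert that the extension agrees with $\kappa$ above $p_c$.

\section{The singularity of $\tau$ at $p_u$}\label{pu}

We now combine Theorem~\ref{main} with the results of \cite{HH} to describe two families of graphs completely.

\begin{theorem}\label{only}
Let $G$ be either the Cartesian product of a regular tree of degree at least $3$ with $\Z^d$, $d\ge1$, or the graph of a regular tessellation of the hyperbolic plane with finite faces and finite degrees. Then $\tau_p(x,y)$ is analytic on $(0,1)\setminus\{p_u\}$ for all $x,y\in V$, and for some adjacent $x,y$ it is not analytic at $p_u$.
\end{theorem}

We will use the following known facts.
\begin{enumerate}
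\item On a non-amenable transitive graph, for every $p>p_c$ there is $c>0$ such that $\Pr_p(n\le|C_o|<\infty)\le\exp(-cn)$ for all $n\ge1$ \cite{HH}.
\item On a transitive graph, there is almost surely a unique infinite cluster for every $p>p_u$ \cite{Sch}.
\item For the products in Theorem~\ref{only} we have $p_c<p_u<1$ and $\ptt=p_u$, see \cite{HP} and the references therein.
\item For the tessellations we have $p_c<p_u<1$ and $p_u(G)=1-p_c(G^\dagger)$, where $G^\dagger$ is the dual tessellation \cite{BS}. The graph $G^\dagger$ is also transitive and non-amenable.
\end{enumerate}

The next lemma is a mild extension of the analyticity results of \cite{HH}, and its proof is Kesten's argument \cite{Kes}.

\begin{lemma}\label{finite}
Let $G$ be non-amenable and transitive, and let $\Gamma\subset E$ and $Y\subset V$ be finite. Suppose that an event $A$ is determined by the states of the edges in $\Gamma$, by which vertices of $Y$ lie in finite clusters of $\omega\setminus\Gamma$, and by which pairs of these vertices lie in the same cluster of $\omega\setminus\Gamma$. Then $\Pr_p(A)$ is analytic on $(p_c,1)$.
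\end{lemma}

\begin{proof}
For $Y'\subset Y$ and a partition $\pi$ of $Y'$, let $A(Y',\pi)$ be the event that the vertices of $Y'$ lie in finite clusters of $\omega\setminus\Gamma$, and that these clusters induce $\pi$ on $Y'$. The edges of $\Gamma$ are independent of $\omega\setminus\Gamma$. By inclusion-exclusion, $\Pr_p(A)$ is therefore a finite linear combination of the probabilities $\Pr_p(A(Y',\pi))$, with coefficients that are polynomials in $p$.

Decomposing according to the union $J$ of the clusters of $\omega\setminus\Gamma$ that meet $Y'$, we have
\[ \Pr_p(A(Y',\pi))=\sum_Jp^{i(J)}(1-p)^{j(J)}, \]
where $i(J)+j(J)\le D|V(J)|$ and $D$ is the degree of $G$. Fix $p\in(p_c,1)$. The law of $\omega\setminus\Gamma$ is that of $\omega$ conditioned on all edges of $\Gamma$ being closed. So by fact 1, the terms with $|V(J)|\ge n$ have a sum that is exponentially small in $n$.

Replacing $p$ by a complex $z$ with $|z-p|\le\varepsilon\min\{p,1-p\}$ multiplies the modulus of each term by at most $(1+\varepsilon)^{D|V(J)|}$. For small $\varepsilon$ the series thus converges uniformly on this disc, and its sum is analytic.
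\end{proof}

\begin{proof}[Proof of Theorem~\ref{only}]
Let $\sigma_p(x,y)$ be the probability that $x\con y$ or that $C_x$ and $C_y$ are both infinite. By Lemma~\ref{finite} with $\Gamma=\emptyset$, it is analytic on $(p_c,1)$. The difference $\sigma_p(x,y)-\tau_p(x,y)$ is the probability that $x$ and $y$ lie in distinct infinite clusters. By fact 2 it vanishes for $p>p_u$, so $\tau$ is analytic on $(p_u,1)$.

\medskip
We next show that there is a singularity at $p_u$. For $p\in(p_c,p_u)$ there are almost surely at least two infinite clusters. Let $v_0,\dots,v_m$ be a shortest path of $G$ joining two distinct infinite clusters. By minimality, its inner vertices lie in finite clusters. After opening all its edges except the last, $v_{m-1}$ and $v_m$ lie in distinct infinite clusters. There are countably many paths, and opening finitely many edges preserves positive probability. Using transitivity, we conclude that
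\[ \sum_{x\sim o}\bigl(\sigma_p(o,x)-\tau_p(o,x)\bigr) \]
is positive on $(p_c,p_u)$. As it vanishes on $(p_u,1)$, it is not analytic at $p_u$. Hence $\tau_p(o,x)$ is not analytic at $p_u$ for some neighbour $x$ of $o$.

\medskip
It remains to consider $(0,p_u)$. For the products, analyticity on this interval follows from Theorem~\ref{main} and fact 3.

For the tessellations we use duality instead. Let $\Gamma$ be the edge set of an $x$--$y$ path. We claim that $x\nleftrightarrow y$ if and only if there is a possibly infinite set $F$ of closed edges that meets every face boundary in an even number of edges and meets $\Gamma$ in an odd number.

If $x\nleftrightarrow y$, we take for $F$ the set of edges with exactly one endvertex in $C_x$. Conversely, suppose that $F$ exists. Face boundaries generate the cycle space, so $F$ meets every finite edge set with even degrees in an even number of edges. If $P$ were an open $x$--$y$ path, then the symmetric difference of $E(P)$ and $\Gamma$ would be such a set meeting $F$ in an odd number of edges. This proves the claim.

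Let $\omega^\dagger$ be the set of edges of $G^\dagger$ dual to closed edges. The condition on faces says that the dual set $F^\dagger$ has even degree at every vertex of $G^\dagger$. Fix a candidate $I\subset\Gamma\setminus\omega$ for $F\cap\Gamma$, with $|I|$ odd, and let $O$ be the set of vertices of odd degree in $I^\dagger$. Then $I$ extends to a suitable $F$ exactly when $O$ is the set of vertices of odd degree in some subset of $\omega^\dagger\setminus\Gamma^\dagger$.

This happens exactly when every finite cluster of $\omega^\dagger\setminus\Gamma^\dagger$ contains an even number of vertices of $O$. Necessity is the handshake lemma. For sufficiency, pair up the vertices of $O$ by paths inside each cluster, join any leftover vertex to infinity by a ray in its (infinite) cluster, and add these edge sets modulo $2$.

Thus $\{x\nleftrightarrow y\}$ is an event of the kind considered in Lemma~\ref{finite}, for percolation on $G^\dagger$ with parameter $1-p$, the edge set $\Gamma^\dagger$, and the set $Y$ of endvertices of its edges. By fact 4, $p<p_u$ means $1-p>p_c(G^\dagger)$, so its probability is analytic on $(0,p_u)$.
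\end{proof}

For the products in Theorem~\ref{only} the singularity is located at $\ptt$, so the interval in Theorem~\ref{main} cannot be enlarged in general. Nor can $\ptt$ be replaced by $p_u$ there. To see this, take the free product of one of these graphs, $G$ say, with a single edge. The resulting transitive graph has infinitely many ends, so its uniqueness threshold is $1$, and its critical point is at most $p_c(G)$. Its connection probabilities within a copy of $G$ are those of $G$. Hence some of them are singular at $p_u(G)$, which lies in the interior of the non-uniqueness phase of the free product.

\end{document}
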